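\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\X}{\mathcal X}
\newcommand{\BG}{\mathrm{BG}}
\newcommand{\pihat}{\widehat{\pi}}
\newcommand{\pbar}{\overline{p}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Analogues of the BG-rank and cranks modulo $25$, $49$, $121$]
{Analogues of the BG-rank modulo $7$ and $11$, and cranks for
Ramanujan's congruences modulo $25$, $49$ and $121$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11P81, 11P83; Secondary 05A17, 05A19}
\keywords{partitions, $t$-cores, BG-rank, cranks, Frobenius symbols,
Ramanujan's congruences}

\begin{abstract}
Berkovich and Garvan proved that the partitions of $5n+4$ with any given
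BG-rank fall into five equal classes, and asked whether an analogue of the
BG-rank refines Ramanujan's congruences modulo $7$ and $11$. We construct
one. For $t=5,7,11$ we define a statistic $\BG_t$, with $\BG_5$ the BG-rank.
We show that the $t$-core crank divides the partitions of $5n+4$, $7n+5$ or
$11n+6$ with any given value of $\BG_t$ into $t$ equal classes.

We then pass to the modulus $t^2$. A single formula gives a crank that
divides the partitions of $25n+24$, $49n+47$ and $121n+116$ into $25$, $49$
and $121$ equal classes. For the modulus $121$ this appears to be the first
crank. It also divides the partitions with $\BG_t=j$ into $t^2$ equal classes
when $4j\equiv1\pmod t$, and for every other $j$ the corresponding congruence
is false. All proofs are combinatorial.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $p(n)$ count the partitions of $n$. Throughout this paper
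\[
t\in\{5,7,11\},\qquad m=\frac{t-1}2,\qquad h=\frac{t^2-1}{24}=1,\ 2,\ 5 .
\]
Ramanujan's congruences for the progressions $5n+4$, $7n+5$, $11n+6$, and for
$25n+24$, $49n+47$, $121n+116$, can be written as
\begin{align}
p(tN-h)&\equiv0\pmod t,\label{eq:ram1}\\
p(t^2N-h)&\equiv0\pmod{t^2}.\label{eq:ram2}
\end{align}
Dyson's rank \cite{Dyson}, \cite{ASD} explains \eqref{eq:ram1} for $t=5,7$,
and the crank of Andrews and Garvan \cite{AG} explains all three cases.
Garvan, Kim and Stanton \cite{GKS} proved \eqref{eq:ram1} bijectively by means
of a crank attached to the $t$-core. They also found a crank for
\eqref{eq:ram2} with $t=5$, and Garvan \cite{G01} found one for $t=7$. We know
of no earlier crank for $t=11$.

Andrews \cite{A04} showed that \eqref{eq:ram1} with $t=5$ remains true when
Stanley's srank is prescribed modulo $4$. Berkovich and Garvan \cite{BG06}
explained this by cranks. They also strengthened it using the BG-rank
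\begin{equation}\label{eq:bg}
\BG(\pi)=\sum_{(i,j)\in\pi}(-1)^{j-i},
\end{equation}
the sum being over the cells of the diagram of $\pi$. Their result is that
\begin{equation}\label{eq:bgcong}
\pbar_j(5n+4)\equiv0\pmod5\qquad\text{for all }j,
\end{equation}
where $\pbar_j(n)$ counts the partitions of $n$ with BG-rank $j$. In
\cite[Theorem 4.1]{BG08} they proved that the $5$-core crank splits these
partitions into five equal classes. Chen, Ji and Wilf \cite{CJW} related
$\pbar_j(n)$ to pairs of partitions, and Xiong \cite{X} recently proved a
positivity theorem for the associated crank polynomials. The BG-rank does not
refine \eqref{eq:ram1} for $t=7$ or $11$, and \cite{BG06} ends with the problem
of finding an analogue that does.

Our first goal is to solve this problem. We define an integer statistic
$\BG_t$ on all partitions, with $\BG_5=\BG$. Let $\pbar_{t,j}(n)$ count the
partitions of $n$ with $\BG_t=j$. We prove that
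\begin{equation}\label{eq:main1}
\pbar_{5,j}(5n+4)\equiv0\ (\mathrm{mod}\ 5),\quad
\pbar_{7,j}(7n+5)\equiv0\ (\mathrm{mod}\ 7),\quad
\pbar_{11,j}(11n+6)\equiv0\ (\mathrm{mod}\ 11)
\end{equation}
for all $j$, and that in each case the $t$-core crank gives $t$ equal classes
(Theorem \ref{thm:bg}). This follows from a finer refinement, Theorem
\ref{thm:shadow}, which strengthens \eqref{eq:bgcong} even for $t=5$.

Our second goal is to do the same for \eqref{eq:ram2}. We introduce a second
crank which, together with the $t$-core crank, divides the partitions of
$t^2N-h$ into $t^2$ equal classes (Theorem \ref{thm:square}). It continues to
do so when a certain vector of $t$ integers is prescribed. For $\BG_t$ we
obtain an exact criterion (Theorem \ref{thm:iff}):
\begin{equation}\label{eq:main2}
\pbar_{t,j}(t^2N-h)\equiv0\pmod{t^2}\ \text{ for all }N
\quad\Longleftrightarrow\quad 4j\equiv1\pmod t .
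\end{equation}
No statement common to the three primes is possible for $t^3$, because
Ramanujan's conjectured congruence modulo $7^3$ is false \cite{Chowla}.

We rely on two earlier ideas. One is the change of variables for $t$-cores in
\cite{GKS}, of which Section \ref{subsec:change} gives a uniform version. The
other is the connection, established by Kolitsch \cite{K}, between
$p(tN-h)$ and Andrews' colored Frobenius partitions \cite{A84}; see also
\cite{Sellers}. The new points are that the BG-rank becomes a parity count on
the Frobenius side, and that a mixed moment of levels and colors is a second
crank.

The plan is as follows. Section \ref{sec:twist} defines $\BG_t$. Section
\ref{sec:cores} translates partitions of $tN-h$, and our statistics, into
colored diagrams. Section \ref{sec:refine} proves \eqref{eq:main1} and finds
the generating functions. Section \ref{sec:square} treats the cranks modulo
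$t^2$, and Section \ref{sec:iff} completes the proof of \eqref{eq:main2}.

\section{The twisted BG-rank}\label{sec:twist}

We represent the elements of $\F_t=\Z/t\Z$ by the integers $r$ with
$|r|\le m$. Let $\pi=(\lambda_1,\lambda_2,\dots)$ have conjugate
$(\lambda_1',\lambda_2',\dots)$ and Durfee square of side $D$. Its Frobenius
symbol is
\[
(a_1,\dots,a_D\mid b_1,\dots,b_D),\qquad a_i=\lambda_i-i,\quad b_i=\lambda_i'-i .
\]
An entry $a$ of either row has \emph{type} $u\in\{0,1,\dots,m\}$ if
$a\equiv m\pm u\pmod t$. Let $\nu_u$ be the number of entries of type $u$, and
let $A_u$ be the sum of $(-1)^a$ over these entries. Summing \eqref{eq:bg} along
the diagonal hooks gives
\[
\BG(\pi)=\tfrac12(A_0+A_1+\dots+A_m).
\]
We declare some of the types $1,\dots,m$ to be \emph{switched}.
\begin{itemize}
\item If $t=5$, no type is switched.
\item If $t=7$, the types $1,2,3$ are switched when $\nu_0$ is odd, and none is
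switched otherwise.
\item If $t=11$, place the types on a cycle in the order $1,2,4,3,5$. A type is
switched when $\nu_{u'}+\nu_{u''}$ is odd, where $u'$ and $u''$ are its two
neighbors.
\end{itemize}
Type $0$ is never switched. The \emph{twisted BG-rank} is
\begin{equation}\label{eq:bgt}
\BG_t(\pi)=\BG(\pi)+\sum_{u\text{ switched}}\bigl((-1)^{m+u}-A_u\bigr).
\end{equation}
Thus, apart from a constant, we reverse the contribution of each switched
type. Like the BG-rank, $\BG_t$ is invariant under conjugation.

For example, $(4,1)$ has symbol $(3\mid1)$ and BG-rank $-1$. For $t=7$ its
entries have types $0$ and $2$, so $\BG_7=-1+1+(-1+1)+1=1$. The partition $(6)$
has symbol $(5\mid0)$ and BG-rank $0$. For $t=11$ its entries have types $0$
and $5$, the switched types are $1$ and $3$, and $\BG_{11}=2$.

\section{$t$-cores and colored diagrams}\label{sec:cores}

\subsection{Preliminaries}\label{subsec:pre}
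Let $\HH=\Z+\frac12$ and $\varepsilon(x)=(-1)^{x-1/2}$. We call $x\in\HH$
\emph{even} or \emph{odd} according as $\varepsilon(x)=1$ or $-1$. Since $t$ is
odd, elements of $\frac12\Z$ can be reduced modulo $t$.

A \emph{Maya set} is a set $M\subset\HH$ that differs from
$\{x\in\HH:x<0\}$ in finitely many places. For a function $g$ on $\HH$ put
\[
\br{g}_M=\sum_{x\in M,\ x>0}g(x)-\sum_{x\notin M,\ x<0}g(x).
\]
Each Maya set is uniquely of the form
$M(d,\pi)=\{\lambda_i-i+d+\frac12:i\ge1\}$, with $d\in\Z$ and $\pi$ a
partition. For this set
\begin{equation}\label{eq:maya}
\br1=d,\qquad \br x=\frac{d^2}2+|\pi|,\qquad
1-2\br\varepsilon=(-1)^d\bigl(1-4\BG(\pi)\bigr).
\end{equation}
Indeed, these formulas hold for the empty partition. Adding the cell $(i,j)$
moves one element from $j-i+d-\frac12$ to $j-i+d+\frac12$, which changes both
sides of each formula by the same amount.

For $|r|\le m$, \emph{runner} $r$ is the set $\{r+tx:x\in\HH\}$. The runners
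partition $\HH$, and $r+tx$ has the same sign as $x$. Define $n_r$ and
$\pihat_r$ by
\[
M_r:=\{x\in\HH:r+tx\in M(0,\pi)\}=M(n_r,\pihat_r).
\]
This is a bijection between partitions $\pi$ and pairs consisting of a vector
$\vec n\in\Z^t$ with sum $0$ and a $t$-tuple of partitions. They are the
$n$-vector of the $t$-core and the $t$-quotient \cite{GKS}, with indices
shifted by $m$. Put $v_r=tn_r+r$. Since $\sum r^2=2th$, \eqref{eq:maya} gives
\begin{equation}\label{eq:size}
|\pi|+h=\frac{\|\vec v\|^2}{2t}+t\sum_r|\pihat_r| .
\end{equation}
The vector $\vec v$ runs over all integer vectors with sum $0$ and
$v_r\equiv r\pmod t$. By \eqref{eq:size}, $|\pi|\equiv-h\pmod t$ if and only if
$t^2$ divides $\|\vec v\|^2$.

The positive elements of $M(0,\pi)$ are the $a_i+\frac12$, and the missing
negative ones are the $-b_i-\frac12$. Entries of type $u$ correspond to
elements of the runners $\pm u$. Hence
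\begin{equation}\label{eq:nu}
v_0\equiv\nu_0,\qquad v_u+v_{-u}\equiv\nu_u\pmod2\quad(1\le u\le m).
\end{equation}

The \emph{$t$-core crank} of \cite{GKS} is
\begin{equation}\label{eq:crank}
c_t(\pi)=\sum_{r\ne0}r^{-2}n_r\in\F_t .
\end{equation}
On partitions of $5n+4$ it agrees with the $5$-core crank of \cite{BG06},
\cite{BG08} up to a relabelling of the five values.

\subsection{A change of variables}\label{subsec:change}
For $z\in\F_t$ let $\gamma(z)$ be the representative of $z$ in $[-m,m]$, with
the single exception
\[
\gamma(-h)=t-h .
\]
Note that $h\le m$ for our three primes. Let $\Gamma$ be the symmetric integer
matrix, indexed by $\F_t$, with $\Gamma_{0,0}=t$ and $\Gamma_{y,r}=\gamma(yr)$
otherwise. Then $\Gamma_{y,r}\equiv yr\pmod t$ for all $y,r$.

\begin{lemma}\label{lem:gamma}
Every row of $\Gamma$ has sum $t$, and $\Gamma^2=t^2I$. The map
$\vec v\mapsto\vec d=t^{-2}\Gamma\vec v$ is a bijection from
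\[
\Bigl\{\vec v\in\Z^t:\ \sum v_r=0,\ \ v_r\equiv r\ (\mathrm{mod}\ t),\ \
t^2\text{ divides }\|\vec v\|^2\Bigr\}
\]
onto
\[
\Bigl\{\vec d\in\Z^t:\ \sum d_y=0,\ \ \sum y\,d_y\equiv1\ (\mathrm{mod}\ t)\Bigr\}.
\]
Its inverse is $\vec v=\Gamma\vec d$, and $\|\vec v\|^2=t^2\|\vec d\|^2$.
\end{lemma}

\begin{proof}
Suppose that $\vec a\equiv k\vec b\pmod t$ with $t\nmid k$, and that $t^2$
divides $\|\vec a\|^2$ and $\|\vec b\|^2$. Expanding $\|\vec a-k\vec b\|^2$
shows that
\begin{equation}\label{eq:dot}
\vec a\cdot\vec b\equiv0\pmod{t^2}.
\end{equation}
A row of $\Gamma$ with $y\ne0$ has sum $t$ and squared length
$2th-h^2+(t-h)^2=t^2$. Row $0$ has the same sum and length, and is orthogonal
to the other rows. Two rows with distinct nonzero indices are proportional
modulo $t$, so their inner product is a multiple of $t^2$ by \eqref{eq:dot}.
These rows are not equal, and they are not opposite since both have sum $t$.
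By the Cauchy--Schwarz inequality they are orthogonal. Thus $\Gamma^2=t^2I$.

Let $\vec v$ lie in the first set. Then $d_0=v_0/t$ is an integer. For $y\ne0$,
row $y$ is congruent to $y\vec v$, so $d_y$ is an integer by \eqref{eq:dot}.
Finally, for any integer vector $\vec d$, the vector $\vec v=\Gamma\vec d$
satisfies
\[
\sum v_r=t\sum d_y,\qquad v_r\equiv r\sum y\,d_y\pmod t,\qquad
\|\vec v\|^2=t^2\|\vec d\|^2 .
\]
The lemma follows.
\end{proof}

Define an involution of $\F_t$ by $0^*=0$ and $r^*=h/r$ for $r\ne0$. The next
lemma is the source of the rules in Section \ref{sec:twist}.

\begin{lemma}\label{lem:parity}
Let $|\pi|\equiv-h\pmod t$ and $\vec d=t^{-2}\Gamma\vec v$. Then
$d_{r^*}-v_r$ is odd if and only if the type $|r|$ is switched.
\end{lemma}

\begin{proof}
For $r=0$ we have $v_0=td_0$. For $r\ne0$ we have
$t^2d_{r^*}=\sum_{w\ne0}\gamma(hw)v_{wr}$. The values of $\gamma(hw)$ for
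$w=1,\dots,t-1$ are
\[
\begin{array}{ll}
t=5:&1,\ 2,\ -2,\ 4;\\
t=7:&2,\ -3,\ -1,\ 1,\ 3,\ 5;\\
t=11:&5,\ -1,\ 4,\ -2,\ 3,\ -3,\ 2,\ -4,\ 1,\ 6.
\end{array}
\]
So, modulo $2$, the difference $d_{r^*}-v_r$ is respectively
\[
0,\qquad \sum_{w\ne0}v_{wr}=-v_0,\qquad v_{2r}+v_{-2r}+v_{5r}+v_{-5r}.
\]
For $t=11$ the neighbors of $u$ on the cycle are represented by $\pm2u$ and
$\pm5u$. Now apply \eqref{eq:nu}.
\end{proof}

\subsection{Colored diagrams}\label{subsec:col}
A \emph{colored diagram} is a family $X=(X_y)_{y\in\F_t}$ of Maya sets. We view
it as a set of beads $(x,y)\in\HH\times\F_t$, with \emph{level} $x$ and
\emph{color} $y$. For a function $g(x,y)$ put
\[
\br g=\sum_y\br{g(\cdot,y)}_{X_y}.
\]
Sums involving the color $y$ are taken in $\F_t$. Let $\X_N$ be the set of
colored diagrams with
\begin{equation}\label{eq:XN}
\br1=0,\qquad\br x=N,\qquad\br y=1 .
\end{equation}
The first two conditions describe the $t$-colored Frobenius partitions of $N$
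\cite{A84}. To a partition $\pi$ of $tN-h$ we attach the diagram
\begin{equation}\label{eq:Psi}
X_y=M(d_y,\pihat_{y^*}),\qquad \vec d=t^{-2}\Gamma\vec v .
\end{equation}
By \eqref{eq:maya}, \eqref{eq:size} and Lemma \ref{lem:gamma}, this is a
bijection from the partitions of $tN-h$ onto $\X_N$. From now on we identify
$\pi$ with its diagram.

The \emph{shadow} of $X$ is the sequence $(f_x)_{x\in\HH}$, where $f_x$ is the
number of beads on level $x$. We call $\br x$ its \emph{weight}. A level is
\emph{partial} if $0<f_x<t$. The \emph{charge} of a set $S$ of levels is
$\br{\mathbf 1_S}$. It depends only on the shadow, and modulo $t$ it is the sum
of $f_x$ over the partial levels in $S$. Let $J(\pi)$ be the charge of the set
of even levels.

\begin{lemma}\label{lem:dict}
If $|\pi|\equiv-h\pmod t$, then
\begin{align}
c_t(\pi)&=h^{-2}\br{y^2},\label{eq:cy}\\
1-4\BG_t(\pi)&=(-1)^m\bigl(t-4J(\pi)\bigr).\label{eq:bgJ}
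\end{align}
\end{lemma}

\begin{proof}
The sum $\gamma(z)+\gamma(-z)$ equals $t$ for $z=\pm h$, and $0$ otherwise. So
$\vec v=\Gamma\vec d$ gives $n_r+n_{-r}=d_{r^*}+d_{-r^*}$ for $r\ne0$. Hence
\[
c_t(\pi)=\sum_{r\ne0}r^{-2}d_{r^*}=h^{-2}\sum_y y^2d_y,
\]
which is \eqref{eq:cy}.

For \eqref{eq:bgJ}, use \eqref{eq:maya} to write
\[
\rho_r:=(-1)^{m+r}\bigl(1-2\br\varepsilon_{M_r}\bigr)
=(-1)^{m+v_r}\bigl(1-4\BG(\pihat_r)\bigr).
\]
We have $\varepsilon(r+tx)=(-1)^{m+r}\varepsilon(x)$ and
$\sum_r(-1)^{m+r}=1$. Therefore
\[
\sum_r\rho_r=1-4\BG(\pi),\qquad
\rho_u+\rho_{-u}=2\bigl((-1)^{m+u}-A_u\bigr)\quad(1\le u\le m).
\]
The first of these is equivalent to the identity of
\cite[Section 3]{BG08}. By \eqref{eq:bgt}, $1-4\BG_t(\pi)$ is obtained from
$\sum\rho_r$ by negating the terms for which $|r|$ is switched. Lemma
\ref{lem:parity} and \eqref{eq:maya} now give
\[
1-4\BG_t(\pi)=(-1)^m\sum_r(-1)^{d_{r^*}}\bigl(1-4\BG(\pihat_r)\bigr)
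=(-1)^m\bigl(t-2\br\varepsilon\bigr),
\]
where the last bracket refers to $X$. The odd levels have charge $-J(\pi)$, so
$\br\varepsilon=2J(\pi)$.
\end{proof}

Explicitly, $\BG_5=J-1$, $\BG_7=2-J$ and $\BG_{11}=3-J$. In each case
\begin{equation}\label{eq:special}
t\mid J(\pi)\quad\Longleftrightarrow\quad 4\BG_t(\pi)\equiv1\pmod t .
\end{equation}

\section{Refinement of Ramanujan's congruences modulo $5$, $7$ and $11$}
\label{sec:refine}

Given $\theta:\HH\to\F_t$, we may recolor a diagram by
$(x,y)\mapsto(x,y+\theta(x))$. This is invertible and preserves the shadow. The
new value of $\br{g(x,y)}$ is the old value of $\br{g(x,y+\theta(x))}$. Let $R$
be the recoloring with $\theta=1$. By \eqref{eq:XN}, $R$ permutes $\X_N$ and
acts by
\begin{equation}\label{eq:R}
\br{y^2}\mapsto\br{y^2}+2,\qquad \br{xy}\mapsto\br{xy}+N .
\end{equation}

\begin{theorem}\label{thm:shadow}
Let $(f_x)$ be the shadow of a partition of $tN-h$. The number of partitions of
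$tN-h$ with this shadow is
\begin{equation}\label{eq:count}
\frac1t\prod_x\binom t{f_x},
\end{equation}
and the $t$-core crank divides them into $t$ equal classes.
\end{theorem}

\begin{proof}
There are $\prod\binom t{f_x}$ colored diagrams with the given shadow. Some
level $x_0$ is partial, since otherwise $\br y=0$. Adding $1$ to the colors on
that level alone changes $\br y$ by $f_{x_0}\ne0$. Hence exactly one diagram in
$t$ has $\br y=1$, which proves \eqref{eq:count}. By \eqref{eq:cy} and
\eqref{eq:R}, the map $R$ preserves the shadow and adds $2h^{-2}\ne0$ to the
crank.
\end{proof}

By \eqref{eq:bgJ} the shadow determines $\BG_t$. So we have our first main
result.

\begin{theorem}\label{thm:bg}
Let $t=5$, $7$ or $11$, let $N\ge1$, and let $j$ be any integer. The $t$-core
crank divides the partitions of $tN-h$ with $\BG_t=j$ into $t$ equal classes.
In particular, \eqref{eq:main1} holds.
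\end{theorem}

Since $\mathrm{srank}(\pi)\equiv|\pi|-\BG(\pi)\pmod4$ by
\cite[Section 7]{BG06}, the residue of $|\pi|-\BG_t(\pi)$ modulo $4$ extends
Andrews' refinement to $t=7$ and $11$.

Of the $77$ partitions of $12$, there are $63$ with $\BG_7=0$ and $14$ with
$\BG_7=2$. Table \ref{table1} sorts the latter by their $7$-core crank. The
ordinary BG-rank gives sets of sizes $65$, $10$ and $2$ instead.

\begin{table}[ht]
\caption{The partitions of $12$ with $\BG_7=2$}\label{table1}
{\small
\[
\renewcommand\arraystretch{1.2}
\begin{array}{|c|c|c|c|c|c|c|}
\hline
c_7=0&1&2&3&4&5&6\\ \hline
(7,4,1)&(9,2,1)&(6,3,2,1)&(7,2,1^3)&(5,4,1^3)&(11,1)&(5,4,3)\\
(3,2^3,1^3)&(3^3,2,1)&(2,1^{10})&(5,2^3,1)&(5,2,1^5)&(4,3,2,1^3)&(3,2,1^7)\\
\hline
\end{array}
\]}
\end{table}

The generating functions have the same form for all three primes. Write
$(q;q)_\infty=\prod_{i\ge1}(1-q^i)$ and
\[
\Phi_J(q)=\frac1{(q;q)_\infty^t}
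\sum_{\substack{\vec d\in\Z^t\\ \sum d_y=J}}q^{\|\vec d\|^2/2}.
\]

\begin{theorem}\label{thm:gf}
Let $j\in\Z$, and define $J$ by $1-4j=(-1)^m(t-4J)$. Then
\[
\sum_{N\ge1}\pbar_{t,j}(tN-h)q^N=\frac{q^{-J}}t
\left(\Phi_J(q^2)^2-\chi\,\frac{q^{2J^2/t}}{(q^{2t};q^{2t})_\infty^2}\right),
\]
where $\chi=1$ if $t\mid J$, and $\chi=0$ otherwise.
\end{theorem}

\begin{proof}
The even levels are $2x-\frac12$ and the odd levels are $2x+\frac12$, with
$x\in\HH$. So a diagram with even charge $J$ and odd charge $-J$ is a pair of
diagrams with total charges $J$ and $-J$. If these have weights $N_1$ and
$N_2$, the original has weight $2N_1+2N_2-J$. By \eqref{eq:maya}, the
generating function of such diagrams is $q^{-J}\Phi_J(q^2)^2$.

Diagrams with no partial level occur only if $t\mid J$. For them each member
of the pair consists of $t$ copies of one Maya set, of charge $\pm J/t$. They
give the subtracted term, and they have $\br y=0$. Among the remaining
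diagrams, one in $t$ has $\br y=1$, as in the proof of Theorem
\ref{thm:shadow}.
\end{proof}

In particular, every integer occurs as a value of $\BG_t$ on the progression
$tN-h$.

\section{Cranks modulo $25$, $49$ and $121$}\label{sec:square}

For $|\pi|\equiv-h\pmod t$ we define the \emph{second crank}
\begin{equation}\label{eq:second}
c_t'(\pi)=\sum_{y\in\F_t}y\left(\frac{d_y^2}2+|\pihat_{y^*}|\right)\in\F_t,
\qquad \vec d=t^{-2}\Gamma\vec v .
\end{equation}
By \eqref{eq:maya} and \eqref{eq:Psi},
\[
c_t'(\pi)=\br{xy}.
\]

Let $L$ be a positive multiple of $t$. For each class $\kappa\in\HH/L\Z$, let
$J_\kappa$ be the charge of the levels in $\kappa$. We call
$\vec J_L(\pi)=(J_\kappa)$ the \emph{charge vector} of $\pi$ modulo $L$. Its
entries sum to $0$. Each class $\kappa$ has a well-defined residue
$\bar\kappa\in\F_t$.

\begin{lemma}\label{lem:T}
Fix $N$ and a vector $(J_\kappa)$ satisfying one of the following conditions.
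\begin{enumerate}
\item[(i)] There are classes $\kappa,\kappa'$ with $\bar\kappa\ne\bar\kappa'$
such that $t\nmid J_\kappa$ and $t\nmid J_{\kappa'}$.
\item[(ii)] Every $J_\kappa$ is divisible by $t$.
\end{enumerate}
Then the set of diagrams in $\X_N$ with this charge vector has a permutation
$T$ that increases $c_t'$ by $1$.
\end{lemma}

\begin{proof}
In case (i), let $T$ be the recoloring with
\[
\theta=\frac1{(\bar\kappa-\bar\kappa')J_\kappa}\ \text{ on }\kappa,\qquad
\theta=\frac1{(\bar\kappa'-\bar\kappa)J_{\kappa'}}\ \text{ on }\kappa',
\]
and $\theta=0$ elsewhere. It preserves the shadow. It changes $\br y$ by
$\br\theta=0$, and it changes $\br{xy}$ by
\[
\br{x\theta}=\frac{\bar\kappa}{\bar\kappa-\bar\kappa'}
+\frac{\bar\kappa'}{\bar\kappa'-\bar\kappa}=1 .
\]

In case (ii), consider the diagram $V$ which, in each class $\kappa$, has all
$t$ beads on every level $x\le b_\kappa$ and no bead on any higher level. Since
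$t\mid J_\kappa$, there is a unique choice of $b_\kappa\in\kappa$ for which $V$
has the given charge vector. Every level of $V$ is full or empty, so
$\br y_V=0$.

A diagram $X$ has the same charge vector if and only if it arises from $V$ by
adding, in each class $\kappa$, a finite set $P_\kappa$ of beads above
$b_\kappa$, and removing a set $Q_\kappa$ of equally many beads at or below
$b_\kappa$. For every $g$ we then have
\begin{equation}\label{eq:PQ}
\br g_X=\br g_V+\sum_\kappa\Bigl(\sum_{P_\kappa}g-\sum_{Q_\kappa}g\Bigr).
\end{equation}
Put $e_\kappa=b_{\kappa+1}-b_\kappa$, so that $e_\kappa\equiv1\pmod t$. Define
$TX$ by adding $e_\kappa$ to the levels of all members of $P_\kappa$ and
$Q_\kappa$, keeping their colors, and using the results as the new sets for the
class $\kappa+1$. This is a permutation of the diagrams with the given charge
vector.

By \eqref{eq:PQ}, $T$ preserves $\br y$. It preserves $\br x$ because
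$|P_\kappa|=|Q_\kappa|$. Finally, it changes $\br{xy}$ by
\[
\sum_\kappa e_\kappa\Bigl(\sum_{P_\kappa}y-\sum_{Q_\kappa}y\Bigr)
=\br y_X-\br y_V=1 .\qedhere
\]
\end{proof}

The map in case (ii) is akin to the cyclic shift of the $5$-quotient used for
the modulus $25$ in \cite{GKS}. We can now prove our second main result.

\begin{theorem}\label{thm:square}
Let $t=5$, $7$ or $11$, and let $n$ be of the form $25k+24$, $49k+47$ or
$121k+116$ respectively. The pair $(c_t,c_t')$ divides each of the following
sets into $t^2$ equal classes:
\begin{enumerate}
\item[(a)] all partitions of $n$;
\item[(b)] the partitions of $n$ with any given charge vector $\vec J_t$;
\item[(c)] the partitions of $n$ with $\BG_t=j$, for any $j$ with
$4j\equiv1\pmod t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $n=tN-h$, so that $t\mid N$. Consider the partitions of $n$ with a fixed
charge vector satisfying (i) or (ii) of Lemma \ref{lem:T}. The map $T$ shows
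that $c_t'$ divides them into $t$ equal classes. Since $t\mid N$, \eqref{eq:R}
shows that $R$ preserves each of these classes, while adding $2h^{-2}$ to
$c_t$. So $(c_t,c_t')$ takes each of its $t^2$ values equally often.

Take $L=t$. The entries of $\vec J_t$ sum to $0$, so it is impossible for
exactly one of them to be prime to $t$. Hence (i) or (ii) always holds. This
proves (b), and (a) follows by summing over $\vec J_t$.

For (c), take $L=2t$. The charge vector now determines $J$, and hence $\BG_t$.
By \eqref{eq:special}, the charges of the even classes sum to a multiple of
$t$, and so do those of the odd classes. If (ii) fails, there are therefore two
distinct classes of the same parity whose charges are prime to $t$. Distinct
classes of the same parity have different residues modulo $t$, so (i) holds.
Summing over the charge vectors with $\BG_t=j$ proves (c).
\end{proof}

If a single number is preferred, take $c_t+tc_t'$ modulo $t^2$, with both
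cranks represented in $\{0,\dots,t-1\}$.

As an example, let $t=11$ and $\pi=(116)$. The nonzero $n_r$ are $n_0=1$ and
$n_5=-1$, and the only nonempty component of the quotient is $\pihat_0=(10)$.
The nonzero $d_y$ are $d_0=1$ and $d_{-1}=-1$. Thus
$(c_{11},c_{11}')=(7,5)$.

This is one of exactly $121$ partitions of $116$ with $\vec J_{11}=\vec0$.
Their diagrams arise from the diagram with all negative levels full, and all
positive levels empty, by replacing one bead $(x-11,y-1)$ with $(x,y)$, where
$0<x<11$. Such a diagram has $\br{y^2}=2y-1$ and $\br{xy}=x$, so each of the
$121$ values of the pair of cranks occurs once.

\section{The twisted BG-rank modulo $t^2$}\label{sec:iff}

The condition on $j$ in Theorem \ref{thm:square}(c) cannot be relaxed, even if
the progression is changed.

\begin{theorem}\label{thm:iff}
If $4j\equiv1\pmod t$, then $\pbar_{t,j}(t^2N-h)\equiv0\pmod{t^2}$ for all
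$N\ge1$. If $4j\not\equiv1\pmod t$, then every residue class modulo $t$
contains an $N$ with
\[
\pbar_{t,j}(tN-h)\not\equiv0\pmod{t^2}.
\]
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{thm:square}(c). For the second,
let $J$ correspond to $j$ under \eqref{eq:bgJ}. By \eqref{eq:special} we have
$J\equiv k\pmod t$ with $1\le k\le t-1$. A shadow with even charge $J$ and odd
charge $-J$ has a partial level of each parity. By \eqref{eq:count}, it
contributes a multiple of $t^2$ if it has three or more partial levels.
Otherwise its even and odd partial levels carry $k$ and $t-k$ beads, and it
contributes $\binom tk^2/t$, which is divisible by $t$ exactly once.

Call shadows of this last kind \emph{simple}. It suffices to show that, among
the simple shadows whose weight lies in a given class modulo $t$, the number
with least weight is prime to $t$.

There is a unique simple shadow in which, for each parity, the levels below the
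partial level are full and those above it are empty. Let its weight be $N_0$,
and let its even and odd partial levels be $x_0$ and $x_1$. Put
\[
\phi(a)=\begin{cases}ka,&a\ge0,\\ (k-t)a,&a\le0.\end{cases}
\]
Moving the even partial level to $x_0+2a$ raises the weight by $2\phi(a)$.
Here, for $a<0$, the displaced full level is moved to $x_0$. Likewise, moving
the odd partial level to $x_1-2b$ raises the weight by $2\phi(b)$. In the
resulting shadow the full levels are as low as possible. Any other simple
shadow with the same partial levels is heavier by a positive multiple of $2t$.
So for each $(a,b)\in\Z^2$ there is a unique lightest simple shadow, of weight
\[
N_0+2\phi(a)+2\phi(b)\equiv N_0+2k(a+b)\pmod t .
\]

Prescribing the weight modulo $t$ thus amounts to prescribing
$a+b\equiv e\pmod t$, with $0\le e<t$. We have $\phi(a)+\phi(b)\ge\phi(a+b)$,
with equality exactly when $ab\ge0$. For a given sum $s=a+b$ there are $|s|+1$
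such pairs. On the class of $e$, the least value of $\phi$ is the smaller of
$\phi(e)=ke$ and $\phi(e-t)=(t-k)(t-e)$. Hence the number of simple shadows of
least weight is
\[
\begin{cases}
e+1,&e<t-k,\\
t+2,&e=t-k,\\
t-e+1,&e>t-k.
\end{cases}
\]
The first and third numbers lie between $1$ and $t-1$, so none of the three is
divisible by $t$.
\end{proof}

For instance, with $t=5$ and $j=0$, the numbers $\frac15\pbar_0(n)$ for
$n=4,14,24,34,44$ are $1,22,233,1694,9802$. Modulo $5$ they are $1,2,3,4,2$, in
agreement with the case $k=1$ of the proof.

We end by recording what has not been achieved. The statistic $\BG_t$ depends
on $t$, as the $t$-core crank does. For $t=7,11$ we do not obtain analogues of
the congruences of \cite[Section 7]{BG06} on the other residue classes modulo
$5$. Finally, Watson \cite{W} and Atkin \cite{At} proved congruences modulo all
powers of $5$, $7$ and $11$, whereas our argument stops at $t^2$. Since the
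congruence modulo $7^3$ fails, the next step must distinguish between the
primes.

\medskip\noindent
\textbf{Problem.} For $t=5$ and $t=11$, is there a third crank which, together
with $c_t$ and $c_t'$, divides the partitions of $n$ into $t^3$ equal classes
whenever $24n\equiv1\pmod{t^3}$?

\begin{thebibliography}{99}

\bibitem{A84}
G. E. Andrews, \textit{Generalized Frobenius partitions},
Mem. Amer. Math. Soc. \textbf{49} (1984), no. 301.

\bibitem{A04}
G. E. Andrews, \textit{On a partition function of Richard Stanley},
Electron. J. Combin. \textbf{11}(2) (2004), R1.

\bibitem{AG}
G. E. Andrews and F. G. Garvan, \textit{Dyson's crank of a partition},
Bull. Amer. Math. Soc. (N.S.) \textbf{18} (1988), 167--171.

\bibitem{At}
A. O. L. Atkin, \textit{Proof of a conjecture of Ramanujan},
Glasgow Math. J. \textbf{8} (1967), 14--32.

\bibitem{ASD}
A. O. L. Atkin and P. Swinnerton-Dyer, \textit{Some properties of partitions},
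Proc. London Math. Soc. \textbf{4} (1954), 84--106.

\bibitem{BG06}
A. Berkovich and F. G. Garvan, \textit{On the Andrews-Stanley refinement of
Ramanujan's partition congruence modulo $5$ and generalizations},
Trans. Amer. Math. Soc. \textbf{358} (2006), 703--726.

\bibitem{BG08}
A. Berkovich and F. G. Garvan, \textit{The BG-rank of a partition and its
applications}, Adv. in Appl. Math. \textbf{40} (2008), 377--400.

\bibitem{CJW}
W. Y. C. Chen, K. Q. Ji and H. S. Wilf, \textit{BG-ranks and $2$-cores},
Electron. J. Combin. \textbf{13} (2006), N18.

\bibitem{Chowla}
S. Chowla, \textit{Congruence properties of partitions},
J. London Math. Soc. \textbf{9} (1934), 247.

\bibitem{Dyson}
F. J. Dyson, \textit{Some guesses in the theory of partitions},
Eureka (Cambridge) \textbf{8} (1944), 10--15.

\bibitem{G01}
F. G. Garvan, \textit{More cranks and $t$-cores},
Bull. Austral. Math. Soc. \textbf{63} (2001), 379--391.

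\bibitem{GKS}
F. Garvan, D. Kim and D. Stanton, \textit{Cranks and $t$-cores},
Invent. Math. \textbf{101} (1990), 1--17.

\bibitem{K}
L. W. Kolitsch, \textit{A relationship between certain colored generalized
Frobenius partitions and ordinary partitions},
J. Number Theory \textbf{33} (1989), 220--223.

\bibitem{Sellers}
J. Sellers, \textit{Congruences involving generalized Frobenius partitions},
Internat. J. Math. Math. Sci. \textbf{16} (1993), 413--415.

\bibitem{W}
G. N. Watson, \textit{Ramanujans Vermutung \"uber Zerf\"allungsanzahlen},
J. Reine Angew. Math. \textbf{179} (1938), 97--128.

\bibitem{X}
H. Xiong, \textit{Sharp Euler-factor positivity for the BG-rank-refined
five-core crank}, preprint, arXiv:2610.28186.

\end{thebibliography}

\end{document}
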